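\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,a4wide}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\Ric{\mathrm{Ric}}
\def\Len{\mathrm{Len}}
\def\Vol{\mathrm{Vol}}
\def\tr{\operatorname{tr}}
\def\eps{\varepsilon}
\def\cM{\mathcal M}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cZ{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Brunn-Minkowski inequalities for sprays\\ without a variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a simple spray on a surface satisfies the Brunn-Minkowski inequality with exponent $1/N$, with respect to a given volume form, if and only if its weighted Ricci curvature $\Ric_N$ is nonnegative. The spray need not be metric, proper or projectively Finsler-metrizable. The proof uses a fixed point argument to produce a transport plan whose geodesics do not cross. In every dimension $n\ge3$ we show that the equivalence is false, even for constant-speed sprays on a Euclidean ball, but that it survives in a local form: nonnegative curvature is necessary, and positive curvature is sufficient near each point.
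\end{abstract}

\section{Introduction}

For nonempty Borel sets $A,B\subseteq\RR^n$ and $0<\lambda<1$, the Brunn-Minkowski inequality reads
$$\Vol((1-\lambda)A+\lambda B)^{1/n}\ge(1-\lambda)\Vol(A)^{1/n}+\lambda\Vol(B)^{1/n}.$$
On a complete Riemannian manifold one replaces straight segments by minimizing geodesics. The inequality then follows from nonnegative Ricci curvature, by Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} and Sturm \cite{St}, and also implies it \cite{MPR}. Ohta \cite{Oh} extended the inequality to Finsler manifolds.

\medskip
Following the horocyclic inequality of Assouline and Klartag \cite{AK}, Assouline \cite{A1} proposed to interpolate along the geodesics of an arbitrary \emph{spray} $\Gamma$, that is, along the solutions of a homogeneous second-order differential equation. Let $M$ be an $n$-dimensional manifold with a volume form $\omega$ and corresponding measure $\mu$. Write $\cM_\Gamma(A,B;\lambda)$ for the set of points $\gamma(\lambda)$, where $\gamma$ runs over $\Gamma$-geodesics with $\gamma(0)\in A$ and $\gamma(1)\in B$. For $N\in[n,\infty)$, the inequality in question is
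\begin{equation}\label{BM}\tag{$\mathrm{BM}_N$}
\mu(\cM_\Gamma(A,B;\lambda))^{1/N}\ge(1-\lambda)\mu(A)^{1/N}+\lambda\mu(B)^{1/N}.
\end{equation}
We say that it \emph{holds in} $U\subseteq M$ if it holds for all nonempty Borel sets $A,B\subseteq U$ and all $0<\lambda<1$.

\medskip
The main theorem of \cite{A1} characterizes $(\mathrm{BM}_2)$ for sprays on a Riemannian surface which are simple, proper and metric (see Section \ref{prelsec}). For other sprays on surfaces, the inequality is proved there assuming projective Finsler metrizability. In higher dimensions, Assouline derived the inequality from a curvature condition for Tonelli Lagrangians \cite{A2}, and proved the equivalence for exact magnetic fields \cite{A3}; see also Assouline and Manini \cite{AM} for localization with more general Lagrangians. All of these works need the curves to minimize an action. Whether one can do without this, and what happens for general sprays in higher dimensions, is left open in the introduction of \cite{A1}.

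\medskip
We answer both questions for simple sprays. The weighted Ricci curvature $\Ric_N$ of $(M,\Gamma,\omega)$ is defined in Section \ref{weightedsec}, by the same formula as in Finsler geometry.

\begin{theorem}\label{mainthm}
Let $\Gamma$ be a simple spray on a surface $M$, let $\omega$ be a volume form and let $N\in[2,\infty)$. The following are equivalent:
\begin{enumerate}
\item $\Ric_N\ge0$.
\item Inequality \eqref{BM} holds in $M$.
\end{enumerate}
\end{theorem}

For a metric spray and the Riemannian area form, $\Ric_2\ge0$ means that the geodesic curvature of the curves is a function $\kappa$ on $M$ with $K+\kappa^2-|\nabla\kappa|\ge0$, where $K$ is the Gauss curvature; see \cite[Corollary 3.5]{A1} and the discussion after \eqref{logj} below. So Theorem \ref{mainthm} contains the main theorem of \cite{A1}, and removes from it both the properness and the constant-speed assumptions.

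We deduce it from an inequality of the type proved in \cite{CMS}, which involves no assumption on curvature. Let $m(x,y)$ be the point at time $\lambda$ on the geodesic from $x$ to $y$. Let $D_0(x,y)$ and $D_1(x,y)$ be the Jacobians of $m$, with respect to $\omega$, in the variables $x$ and $y$ respectively.

\begin{theorem}\label{distthm}
Let $\Gamma$ be a simple spray on a surface with a volume form. For all compact sets $A,B$ of positive measure and all $0<\lambda<1$,
$$\mu(\cM_\Gamma(A,B;\lambda))^{1/2}\ge\min_{x\in A,\,y\in B}\left[\big(D_0(x,y)\mu(A)\big)^{1/2}+\big(D_1(x,y)\mu(B)\big)^{1/2}\right].$$
\end{theorem}

In dimension three and higher, generic families of curves are not variational \cite{KM}. Curvature nevertheless governs the inequality locally.

\begin{theorem}\label{localthm}
Let $\Gamma$ be a simple spray on an $n$-dimensional manifold $M$, let $\omega$ be a volume form and let $N\in[n,\infty)$.
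\begin{enumerate}
\item If \eqref{BM} holds in $M$, then $\Ric_N\ge0$.
\item If $\Ric_N>0$, then every point has a neighborhood in which \eqref{BM} holds.
\end{enumerate}
\end{theorem}

Neither the strict inequality nor the restriction to a neighborhood can be dropped.

\begin{theorem}\label{counterthm}
Let $n\ge3$ and let $\mu$ be the Lebesgue measure. There exist simple, proper sprays of each of the following kinds.
\begin{enumerate}
\item A spray on $\RR^n$ with $\Ric_N\equiv0$ for all $N\ge n$, such that \eqref{BM} fails for every $N$, and $(\mathrm{BM}_n)$ fails in every nonempty open set.
\item A metric spray on the Euclidean unit ball with $\Ric_n>0$, such that $(\mathrm{BM}_n)$ fails.
\item If $n\ge4$, a spray on a ball with $D_0\ge(1-\lambda)^n$ and $D_1\ge\lambda^n$ for all $x,y,\lambda$, such that \eqref{BM} fails for every $N$.
\end{enumerate}
\end{theorem}

Thus the equivalence in Theorem \ref{mainthm} is true precisely in dimension two. The second spray satisfies $(\mathrm{BM}_n)$ near every point, so for $n\ge3$ no local condition characterizes this inequality, even among metric sprays. The third shows that Theorem \ref{distthm} has no analogue for $n\ge4$. We do not know whether it has one for $n=3$.

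\medskip
As in Klartag's needle decomposition \cite{Kl}, which underlies \cite{AK,A1,A2,A3}, Theorem \ref{distthm} is proved by moving mass along geodesics that do not cross. The new point is how these geodesics are found. Metrizability of irreversible sprays on surfaces is a delicate problem (see the questions in \cite{APB}), and we bypass it without deciding it. We transport $A$ to $B$ optimally for a magnetic cost, and use a fixed point theorem to choose the magnetic field, depending on $A$ and $B$, so that the curves which carry mass are $\Gamma$-geodesics. The required estimates come from a weighted version of the calibration by pencils of geodesics used in \cite[Section 2.3]{A1}.

For Theorem \ref{localthm} we use a cost adapted to the spray to first order at one point. The error enters through a skew-symmetric matrix, and therefore affects determinants only quadratically. Machado \cite{Ma} used this property of determinants in his local Brunn-Minkowski inequality for compact Lie groups. Our choice of cost makes the error smaller than the gain from curvature.

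\medskip
Section \ref{prelsec} collects facts on sprays and Jacobi fields. In Section \ref{weightedsec} we relate curvature to the infinitesimal form of \eqref{BM}. The non-crossing transport is constructed in Section \ref{transportsec}. Theorems \ref{mainthm}--\ref{localthm} are proved in Section \ref{BMsec}, and Section \ref{examplesec} contains the examples which prove Theorem \ref{counterthm}.

\section{Preliminaries}\label{prelsec}

All manifolds are oriented and of dimension $n\ge2$. A reference for this section is \cite{Sh}.

\subsection{Sprays}

In local coordinates, a spray is a vector field $\Gamma=v^i\partial_{x^i}-2G^i(x,v)\partial_{v^i}$ on $TM$, where $G$ is smooth for $v\ne0$ and $G(x,sv)=s^2G(x,v)$ for $s\ge0$. Its geodesics are the solutions of $\ddot\gamma+2G(\gamma,\dot\gamma)=0$. Let $\gamma_v$ be the maximal geodesic with $\dot\gamma_v(0)=v$. The forward and backward exponential maps, $\exp(v)=\gamma_v(1)$ and $v\mapsto\gamma_v(-1)$, are $C^1$ on their domains and smooth away from the zero section \cite{Wh}.

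\begin{definition}[Simple, proper and metric sprays \cite{A1}]
A spray is \emph{simple} if, for every $x$, both exponential maps are $C^1$ diffeomorphisms from their domains in $T_xM$ onto $M$. It is \emph{proper} if every precompact set lies in a precompact set which contains all geodesic arcs between its points. It is \emph{metric}, on a Riemannian manifold, if its geodesics have constant speed.
\end{definition}

Let $\Gamma$ be simple. Any $x,y\in M$ are joined by a unique geodesic $\gamma_{xy}:[0,1]\to M$, whose dependence on $(x,y)$ is $C^1$, and smooth for $x\neq y$. We also write $\gamma_{xy}$ for its image, and call $\gamma_{xy}((0,1))$ its interior. Nonconstant maximal geodesics are injective and leave every compact set in both directions. The reversed spray, with coefficients $G(x,-v)$, is simple too.

We have $m(x,y)=\gamma_{xy}(\lambda)$ and $\cM_\Gamma(A,B;\lambda)=m(A\times B)$. If $A,B$ are Borel then this set is analytic, hence measurable. The partial differentials
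$$L_0:=\partial_xm,\qquad L_1:=\partial_ym$$
are invertible by simplicity. Their determinants $D_0,D_1$ with respect to $\omega$ are positive by continuity, since $L_0=(1-\lambda)I$ and $L_1=\lambda I$ on the diagonal.

\begin{lemma}\label{approxlemma}
Let $\Gamma$ be simple and $U\subseteq M$ open. If \eqref{BM} is true for compact subsets of $U$ of positive measure, then it holds in $U$.
\end{lemma}
\begin{proof}
Let $A,B\subseteq U$ be compact and nonempty, with closed $\eps$-neighborhoods $A_\eps,B_\eps$. The compact sets $m(A_\eps\times B_\eps)$ decrease to $m(A\times B)$ as $\eps\to0$, which gives the inequality for $A,B$. Borel sets are handled by inner regularity.
\end{proof}

\subsection{Jacobi fields}

Let $G_x,G_v$ be the Jacobian matrices of $G$ in $x$ and in $v$, and write $\omega=e^{-\varphi}dx^1\wedge\dots\wedge dx^n$. The Riemann, Ricci and $S$-curvatures are
\begin{equation}\label{curvdef}
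R:=2G_x-\Gamma(G_v)-G_v^2,\qquad \Ric:=\tr R,\qquad S:=\tr G_v+d\varphi(v).
\end{equation}
They do not depend on the coordinates, and are homogeneous in $v$ of degrees $2$, $2$ and $1$. Jacobi fields along a nonconstant geodesic $\gamma$ solve the linearized equation
\begin{equation}\label{jacobi}
\ddot J+2G_v\dot J+2G_xJ=0.
\end{equation}
A frame $E$ along $\gamma$ is \emph{parallel} if $\dot E=-G_vE$. Substituting $J=EY$ in \eqref{jacobi} gives
\begin{equation}\label{parallel}
\ddot Y+E^{-1}REY=0,\qquad\text{while}\qquad \frac{d}{dt}\log\omega(E)=-S(\dot\gamma).
\end{equation}
The field $\dot\gamma$ is parallel, and $R\dot\gamma=0$. If $\Gamma$ is simple, the chain rule shows that every Jacobi field along $\gamma_{xy}$ satisfies
\begin{equation}\label{interp}
J(\lambda)=L_0J(0)+L_1J(1).
\end{equation}

\section{Weighted spray spaces}\label{weightedsec}

Fix a simple spray $\Gamma$ and a volume form $\omega$ on $M$.

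\begin{definition}[Weighted Ricci curvature, cf.\ \cite{Oh}]
For $v\ne0$ and $N>n$ set
$$\Ric_N:=\Ric+\Gamma S-\frac{S^2}{N-n}.$$
Set $\Ric_n:=\Ric+\Gamma S$ where $S=0$, and $\Ric_n:=-\infty$ elsewhere.
\end{definition}

Thus $\Ric_n\ge0$ means that $S\equiv0$ and $\Ric\ge0$. Reversing the spray replaces $\Ric_N(v)$ by $\Ric_N(-v)$. The infinitesimal form of \eqref{BM} at $(x,y,\lambda)$ is
\begin{equation}\label{IBM}
(D_0a)^{1/n}+(D_1b)^{1/n}\ge\big((1-\lambda)a^{1/N}+\lambda b^{1/N}\big)^{N/n}\qquad\text{for all }a,b\ge0.
\end{equation}
It is always true when $x=y$. For $N=n$ it says that $D_0\ge(1-\lambda)^n$ and $D_1\ge\lambda^n$. For $N>n$, by H\"older's inequality and its equality case, it is equivalent to $\Delta\le1$, where
$$\Delta:=(1-\lambda)\left(\frac{(1-\lambda)^n}{D_0}\right)^{\frac1{N-n}}+\lambda\left(\frac{\lambda^n}{D_1}\right)^{\frac1{N-n}}.$$

\begin{lemma}\label{expansionlemma}
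Let $x\ne y$ be close to the center of a coordinate chart, and put $v=y-x$ and $\gamma=\gamma_{xy}$. Uniformly in $\lambda$, and with $\Ric$ and $\Ric_N$ evaluated at $\dot\gamma(\lambda)$,
\begin{gather}
\begin{aligned}
L_0&=(1-\lambda)\big(I-\lambda G_v(x,v)+O(|v|^2)\big),\\
L_1&=\lambda\big(I+(1-\lambda)G_v(x,v)+O(|v|^2)\big),
\end{aligned}\label{Lexp}\\
\begin{aligned}
\log\frac{D_0}{(1-\lambda)^n}&=-\int_0^\lambda S(\dot\gamma)dt+\lambda\Big(\frac{2-\lambda}{6}\Ric+O(|v|^3)\Big),\\
\log\frac{D_1}{\lambda^n}&=\int_\lambda^1S(\dot\gamma)dt+(1-\lambda)\Big(\frac{1+\lambda}{6}\Ric+O(|v|^3)\Big),
\end{aligned}\label{Dexp}\\
\Delta=1-\frac{\lambda(1-\lambda)}{2(N-n)}\big(\Ric_N+O(|v|^3)\big)\qquad\text{if }N>n.\label{Deltaexp}
\end{gather}
\end{lemma}
\begin{proof}
We have $\dot\gamma=v+O(|v|^2)$, and a homogeneous function of degree $d$ varies by $O(|v|^{d+1})$ along $\gamma$. By \eqref{jacobi}, the matrix Jacobi field with $J(0)=0$ and $J(1)=I$ satisfies $\ddot J=-2G_v(x,v)+O(|v|^2)$. Since $J(\lambda)=L_1$, this gives the formula for $L_1$.

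In a parallel frame with $E(\lambda)=I$, the solution of \eqref{parallel} with $Y(0)=0$ and $Y(1)=I$ satisfies $\ddot Y=-tR(\dot\gamma(\lambda))+O(|v|^3)$. Hence
$$Y(\lambda)=\lambda I+\lambda(1-\lambda)\Big(\frac{1+\lambda}{6}R+O(|v|^3)\Big).$$
As $D_1=\det Y(\lambda)\cdot\omega(E(\lambda))/\omega(E(1))$, the formula for $D_1$ follows. The formulae for $L_0$ and $D_0$ are symmetric.

Finally, $h:=\omega(E)^{1/(N-n)}$ satisfies $(N-n)\ddot h/h=-\Gamma S+S^2/(N-n)$ and
$$\frac{(1-\lambda)h(0)+\lambda h(1)}{h(\lambda)}=1+\lambda(1-\lambda)\Big(\frac{\ddot h(\lambda)}{2h(\lambda)}+O(|v|^3)\Big).$$
Substituting \eqref{Dexp} into $\Delta$ and using $(2-\lambda)+(1+\lambda)=3$ gives \eqref{Deltaexp}.
\end{proof}

The next proposition contains the first part of Theorem \ref{localthm}. As in \cite{MPR}, one tests the inequality on small sets of a suitable shape.

\begin{proposition}\label{converseprop}
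If \eqref{BM} holds in $M$, then \eqref{IBM} holds for all $x,y,\lambda$, and $\Ric_N\ge0$.
\end{proposition}
\begin{proof}
Let $a,b>0$, $r_0=(D_0a)^{1/n}$ and $r_1=(D_1b)^{1/n}$. Choose charts around $x$, $y$ and $m(x,y)$, and let $\mathbb B$ be the unit ball. The sets $A=x+\eps r_0L_0^{-1}\mathbb B$ and $B=y+\eps r_1L_1^{-1}\mathbb B$ have measures $(C+o(1))\eps^na$ and $(C+o(1))\eps^nb$, for some $C>0$. The set $m(A\times B)$ lies in a ball of radius $\eps(r_0+r_1)+o(\eps)$, whose measure is $(C+o(1))\eps^n(r_0+r_1)^n$. Letting $\eps\to0$ proves \eqref{IBM}.

Now apply \eqref{IBM} with $\lambda=1/2$ to the geodesic with $\dot\gamma(1/2)=\eps v$, and let $\eps\to0$. If $N>n$ then \eqref{Deltaexp} gives $\Ric_N(v)\ge0$. If $N=n$, both expressions in \eqref{Dexp} are nonnegative. Their first-order terms force $S\equiv0$, and then their second-order terms force $\Ric\ge0$.
\end{proof}

Suppose for the rest of this section that $n=2$. For a Jacobi field $J$ along $\gamma=\gamma_{xy}$, $x\ne y$, write $j:=\omega(\dot\gamma,J)$. Applying \eqref{interp} to the Jacobi fields $(1-t)\dot\gamma$ and $t\dot\gamma$ gives $L_0\dot\gamma(0)=(1-\lambda)\dot\gamma(\lambda)$ and $L_1\dot\gamma(1)=\lambda\dot\gamma(\lambda)$. Therefore
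\begin{equation}\label{jidentity}
j(\lambda)=\frac{D_0}{1-\lambda}\,j(0)+\frac{D_1}{\lambda}\,j(1).
\end{equation}
In a positive parallel frame whose first vector is $\dot\gamma$ we have $j=\omega(E)Y_2$ and $\ddot Y_2+\Ric\,Y_2=0$. Where $j>0$, setting $u=\dot Y_2/Y_2$, we get
\begin{equation}\label{logj}
(\log j)''+\frac{((\log j)')^2}{N-1}=-\Ric-\Gamma S-u^2+\frac{(u-S)^2}{N-1}.
\end{equation}
The supremum of the right hand side over $u\in\RR$ is $-\Ric_N$. So $\Ric_N\ge0$ if and only if $j^{1/(N-1)}$ is always concave where $j>0$. For $N=2$ this is the nonnegative curvature condition of \cite[Section 3]{A1}.

\begin{proposition}\label{surfaceprop}
If $n=2$ and $\Ric_N\ge0$, then \eqref{IBM} holds for all $x,y,\lambda$.
\end{proposition}
\begin{proof}
We may assume that $x\ne y$ and $a,b>0$. Put $Z=\sqrt{D_0a}+\sqrt{D_1b}$, and define $\sigma_0,\sigma_1$ by $(1-\lambda)\sigma_0=\sqrt{D_0a}/Z$ and $\lambda\sigma_1=\sqrt{D_1b}/Z$. Take a Jacobi field with $j(0)=a/\sigma_0$ and $j(1)=b/\sigma_1$. By \eqref{jidentity}, $j$ is positive on $[0,1]$ and $j(\lambda)=Z^2$. By concavity and H\"older's inequality,
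$$Z^2\ge\Big((1-\lambda)j(0)^{\frac1{N-1}}+\lambda j(1)^{\frac1{N-1}}\Big)^{N-1}\big((1-\lambda)\sigma_0+\lambda\sigma_1\big)\ge\big((1-\lambda)a^{\frac1N}+\lambda b^{\frac1N}\big)^N.\qedhere$$
\end{proof}

\section{Non-crossing transport}\label{transportsec}

\begin{theorem}\label{noncrossthm}
Let $\Gamma$ be a simple spray on a surface, and let $\mu_0,\mu_1$ be Borel probability measures on compact sets $A,B$. Then some coupling of $\mu_0$ and $\mu_1$ is supported in a compact set $\cC\subseteq A\times B$ with the following property. If $(x,y),(x',y')\in\cC$ and $p\in\gamma_{xy}\cap\gamma_{x'y'}$, then $(x,y')\in\cC$ and $p\in\gamma_{xy'}$.
\end{theorem}

By uniqueness of geodesics, $\gamma_{xy'}$ is then the concatenation of $\gamma_{xp}$ and $\gamma_{py'}$. In particular, two nonconstant geodesics coming from $\cC$ whose interiors meet are arcs of the same maximal geodesic.

\medskip
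The surface is contractible, so we identify it with $\RR^2$ and use Euclidean lengths and angles. Rotation by $\pi/2$ is denoted by $\perp$. Fix a closed disc $\Omega$ centered at $0$ which contains $\gamma_{xy}$ for all $x\in A$ and $y\in B$. For $|v|=1$, let $k(x,v)=-2\langle G(x,v),v^\perp\rangle$ be the signed curvature of the geodesic through $x$ in direction $v$. Let $k_{\max}$ be the maximum of $|k|$ over $\Omega$. All curves below are Lipschitz and lie in $\Omega$.

\subsection{Calibrations}

We identify one-forms with vector fields and two-forms with functions. Let $\cZ$ be the space of one-forms $z\in L^\infty(\Omega)$ whose distributional differential $dz$ is in $L^\infty(\Omega)$. For $\kappa\in L^\infty(\Omega)$ put
$$\alpha_\kappa(x):=\frac1{2\pi}\int_\Omega\frac{(x-y)^\perp}{|x-y|^2}\,\kappa(y)\,dy.$$
Then $d\alpha_\kappa=\kappa$. The kernel is locally integrable, so $\alpha_\kappa$ is continuous, and weak* convergence of a bounded sequence $\kappa_i$ implies uniform convergence of $\alpha_{\kappa_i}$ on $\Omega$. Every $z\in\cZ$ can be written uniquely as
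$$z=\alpha_{dz}+du_z,\qquad u_z\text{ Lipschitz},\quad u_z(0)=0.$$
This allows us to evaluate $z$ along any curve $\sigma$, by $z(\dot\sigma):=\alpha_{dz}(\dot\sigma)+(u_z\circ\sigma)'$.

\begin{lemma}\label{formlemma}
Let $z\in\cZ$ and $a\ge0$.
\begin{enumerate}
\item[(i)] $\|z\|_\infty\le a$ if and only if $\int_\sigma z\le a\Len(\sigma)$ for all curves $\sigma$.
\item[(ii)] If a counterclockwise Jordan curve $\beta$ bounds a region $O$, and $\Phi$ is smooth, then $\int_\beta\Phi z=\int_O(d\Phi\wedge z+\Phi\,dz)$.
\item[(iii)] If $\int_\beta z\le a\Len(\beta)$ for every oriented simple closed polygon $\beta$, then $\|z+df\|_\infty\le a$ for some Lipschitz function $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pull $z$ back by the map $x\mapsto(1-\eps)x$ and mollify. This gives smooth forms $z^\eps=\alpha^\eps+du^\eps$ with $\|z^\eps\|_\infty\le\|z\|_\infty$, such that $\alpha^\eps\to\alpha_{dz}$ and $u^\eps\to u_z$ uniformly, while $z^\eps\to z$ and $dz^\eps\to dz$ in $L^1$. The ``only if'' part of (i) follows, and so does (ii), since $\int_\beta\Phi\,du^\eps=-\int_\beta u^\eps d\Phi$. For the ``if'' part, use short segments issuing from a point where $u_z$ is differentiable.

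Every closed polygon decomposes into simple closed polygons and segments traversed once in each direction. So the inequality in (iii) holds for all closed polygons. Hence the infimum $f(x)$ of $a\Len(\sigma)-\int_\sigma z$ over polygons from $0$ to $x$ is finite. It satisfies $f(y)-f(x)+\int_{[x,y]}z\le a|y-x|$, which proves (iii).
\end{proof}

Define
$$\|\kappa\|_*:=\min\{\|z\|_\infty: z\in\cZ,\ dz=\kappa\}.$$
This is a norm, and it is weak* continuous on bounded subsets of $L^\infty(\Omega)$ because $\|\kappa\|_*\le\|\alpha_\kappa\|_\infty$. If $\|z\|_\infty\le1$, we call a curve $\sigma$ \emph{calibrated} by $z$ if $\int_\sigma z=\Len(\sigma)$. Subarcs and concatenations of calibrated curves are calibrated. Curves are parametrized by arclength in the rest of this section.

\begin{definition}[Admissible pair]
A pair $(z,\kappa)\in\cZ\times L^\infty(\Omega)$ is \emph{admissible} if, for almost every $x$,
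$$(z(x),\kappa(x))\in\operatorname{conv}\{(v,k(x,v)):|v|=1\}\subseteq\RR^2\times\RR.$$
\end{definition}

In this case $|z|\le1$ and $|\kappa|\le k_{\max}$. No relation between $\kappa$ and $dz$ is required.

\subsection{Comparison with a pencil of geodesics}

Let $o\notin\Omega$. Let $V$ be the unit vector field on $\RR^2\setminus\{o\}$ tangent to the geodesics issuing from $o$, and let $\eta=\langle V,\cdot\rangle$. Writing $V=(\cos\vartheta,\sin\vartheta)$ locally, we find
$$d\eta=V\vartheta=k(x,V)=:\kappa_o.$$
Let $r,\theta$ be the polar coordinates of $\exp_o^{-1}$. The function $\theta$ has a smooth branch near $\Omega$. We have $Vr>0$, $V\theta=0$ and, after changing the sign of $\theta$ if necessary, $V^\perp\theta>0$. For small $\eps>0$, the form $\eta-\eps\,dr$ has norm at most $1-c_0$ on $\Omega$, for some $c_0>0$. Hence
\begin{equation}\label{pencil}
\|\kappa_o\|_*\le1-c_0,\qquad\int_\beta\big(1-\eta(\dot\beta)\big)\ge c_0\Len(\beta)\quad\text{for every closed curve }\beta.
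\end{equation}

\begin{lemma}\label{comparisonlemma}
There is a constant $C\ge1$, depending only on $\Gamma,\Omega$ and $o$, with the following property. Let $(z,\kappa)$ be admissible, and suppose that $dz=t\kappa+(1-t)\kappa_o$ for some $t\in[0,1]$. Then for every Jordan curve $\beta$, with either orientation, there is a smooth function $\Phi$ with $C^{-1}\le\Phi\le C$ on $\Omega$ and
$$\int_\beta\Phi\,(z-\eta)\le0.$$
Moreover, $\|dz\|_*\le1-c$, where $c:=c_0/C^2$.
\end{lemma}
\begin{proof}
Put $e=1-z(V)\ge0$ and $f=z(V^\perp)$. For $v=\cos\psi\,V+\sin\psi\,V^\perp$, let $k'(x)$ be the derivative of $k(x,v)$ with respect to $\psi$ at $\psi=0$. By Taylor's theorem,
$$|k(x,v)-\kappa_o-k'\sin\psi|\le C_1(1-\cos\psi)\qquad\text{for all }x\in\Omega\text{ and all }\psi.$$
This is a pair of affine inequalities in $(v,k(x,v))$, so it extends to the convex hull:
$$|\kappa-\kappa_o-k'f|\le C_1e\qquad\text{almost everywhere}.$$
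By integrating along the geodesics issuing from $o$, we find a smooth function $b$ with $Vb=k'$. Set $\Phi=\exp(\Lambda\theta-tb)$, where $\Lambda\in\RR$. Then
\begin{align*}
\Phi^{-1}d\big(\Phi(z-\eta)\big)&=(V\log\Phi)f+(V^\perp\log\Phi)e+t(\kappa-\kappa_o)\\
&=(\Lambda V^\perp\theta-tV^\perp b)\,e+t(\kappa-\kappa_o-k'f).
\end{align*}
There is $\Lambda_0$, independent of $z,\kappa$ and $t$, such that this is nonnegative almost everywhere for $\Lambda=\Lambda_0$, and nonpositive for $\Lambda=-\Lambda_0$. Choosing the sign according to the orientation of $\beta$, we obtain the first claim from Lemma \ref{formlemma}(ii).

Along $\beta$ we have $(z-\eta)(\dot\beta)=(1-\eta(\dot\beta))-(1-z(\dot\beta))$, and both brackets are nonnegative. By the first claim and \eqref{pencil},
$$\int_\beta\big(1-z(\dot\beta)\big)\ge C^{-2}\int_\beta\big(1-\eta(\dot\beta)\big)\ge c\Len(\beta).$$
The second claim now follows from Lemma \ref{formlemma}(iii).
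\end{proof}

\begin{lemma}\label{geodesiclemma}
Suppose that $(z,dz)$ is admissible and that $\gamma_{pq}\subseteq\Omega$. Then every curve $\sigma$ from $p$ to $q$ which is calibrated by $z$ is a reparametrization of $\gamma_{pq}$.
\end{lemma}
\begin{proof}
Lemma \ref{comparisonlemma} applies with $t=1$ and any $o\notin\Omega$. Since $\|dz\|_*<1$, a closed calibrated curve is constant. So $\sigma$ is injective, and we may assume that $p\ne q$. It suffices to prove that $\sigma$ is contained in $\gamma:=\gamma_{pq}$. Suppose that it is not, and order the points of $\gamma$ from $p$ to $q$.

We claim that $\sigma$ has a subarc $\tilde\sigma$, from some $p'\in\gamma$ to some $q'\in\gamma$ with $p'<q'$, whose interior avoids $\gamma$. Take any excursion of $\sigma$ away from $\gamma$, say from $p_1$ to $q_1$. If $p_1<q_1$ we are done, so suppose that $q_1<p_1$. The part of $\sigma$ from $q_1$ to $q$ avoids $p_1$. Let $q'$ be its first point in the arc $[p_1,q]$ of $\gamma$, and let $p'$ be its last point before $q'$ in the arc $[p,p_1]$. The subarc between these points is as claimed.

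Choose $o\notin\Omega$ on the backward continuation of $\gamma$, so that $\gamma$ is an integral curve of $V$. Let $\beta$ be the Jordan curve which follows $\tilde\sigma$ and returns along $\gamma$. Since $\tilde\sigma$ is calibrated, Lemma \ref{comparisonlemma} gives
$$0\ge\int_{\tilde\sigma}\Phi\,\big(1-\eta(\dot\sigma)\big)+\int_{[p',q']}\Phi\,\big(1-z(\dot\gamma)\big).$$
Both integrands are nonnegative, so $\dot\sigma=V$ almost everywhere on $\tilde\sigma$. Thus $\tilde\sigma$ starts out along $\gamma$, which is a contradiction.
\end{proof}

\subsection{The fixed point argument}

For $z\in\cZ$ put $\cI(z):=\int u_z\,d(\mu_1-\mu_0)$.

\begin{proposition}\label{fixedprop}
There exists $z\in\cZ$ such that $(z,dz)$ is admissible, and such that $z$ maximizes $\cI$ among all $z'\in\cZ$ with $\|z'\|_\infty\le1$ and $dz'=dz$.
\end{proposition}
\begin{proof}
Fix $o\notin\Omega$, and let $c\le c_0$ be as in Lemma \ref{comparisonlemma}. With the weak* topology, the set
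$$\mathcal K:=\{(z,\kappa)\in\cZ\times L^\infty(\Omega):\ \|z\|_\infty\le1,\ \|dz\|_\infty\le k_{\max},\ \|\kappa\|_\infty\le k_{\max}\}$$
is convex, compact and metrizable. The linear functional $\cI$ is continuous on it. Indeed, if $z_i\to z$ then $\alpha_{dz_i}\to\alpha_{dz}$ uniformly, so the equi-Lipschitz functions $u_{z_i}$ converge uniformly to $u_z$.

Given $\kappa$, let $t(\kappa)$ be the largest $t\in[0,1]$ for which
$$\|t\kappa+(1-t)\kappa_o\|_*\le1-c/2,$$
and put $\hat\kappa:=t(\kappa)\kappa+(1-t(\kappa))\kappa_o$. The left hand side is continuous in $(t,\kappa)$ and convex in $t$, and the inequality is strict at $t=0$ by \eqref{pencil}. Hence $t(\kappa)$ and $\hat\kappa$ are continuous in $\kappa$.

Let $P(\kappa)$ be the set of maximizers of $\cI$ among the forms $z'$ with $\|z'\|_\infty\le1$ and $dz'=\hat\kappa$. It is nonempty and convex. To see that $P$ has a closed graph, let $\kappa_i\to\kappa$ and $P(\kappa_i)\ni z_i\to z$, and let $z'$ be a competitor for $\kappa$. Choose $\zeta_i$ with $d\zeta_i=\hat\kappa_i$ and $\|\zeta_i\|_\infty\le1-c/2$. Since $\alpha_{\hat\kappa_i-\hat\kappa}\to0$ uniformly, for suitable $\eps_i\to0$ the forms
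$$z_i':=(1-\eps_i)(z'+\alpha_{\hat\kappa_i-\hat\kappa})+\eps_i\zeta_i$$
are competitors for $\kappa_i$. They converge to $z'$, so $\cI(z)\ge\cI(z')$, and $z\in P(\kappa)$.

Let $Q(z)$ be the set of all $\kappa'$ such that $(z,\kappa')$ is admissible. The admissibility condition is convex and closed in $L^2$, so $Q$ has convex values and a weak* closed graph. To see that $Q(z)$ is nonempty, let $\kappa'(x)$ be the value at $z(x)$ of the harmonic extension of $k(x,\cdot)$ to the closed unit disc. The pair $(z,\kappa')$ is admissible, because the harmonic measure of a point has that point as its barycenter.

The Kakutani-Fan-Glicksberg theorem \cite{Gl} states that a correspondence from a compact convex subset of a locally convex space to itself, with a closed graph and nonempty convex values, has a fixed point. We apply it to $(z,\kappa)\mapsto P(\kappa)\times Q(z)$ on $\mathcal K$, and obtain an admissible pair $(z,\kappa)$ with $z\in P(\kappa)$. In particular $dz=\hat\kappa$, so Lemma \ref{comparisonlemma} gives $\|\hat\kappa\|_*\le1-c<1-c/2$. By the maximality of $t(\kappa)$ this forces $t(\kappa)=1$, that is, $dz=\kappa$.
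\end{proof}

\begin{proof}[Proof of Theorem \ref{noncrossthm}]
Take $z$ from Proposition \ref{fixedprop}, and define
$$\mathsf d(x,y):=\inf_\sigma\Big(\Len(\sigma)-\int_\sigma z\Big),$$
where $\sigma$ runs over curves in $\Omega$ from $x$ to $y$. Since $\|dz\|_*\le1-c$, the expression in parentheses is at least $c\Len(\sigma)$ minus a constant. So the infimum is attained, by the Arzel\`a-Ascoli theorem.

The function $\mathsf d$ obeys the triangle inequality and $0\le\mathsf d(x,y)\le2|x-y|$, so it is continuous. Kantorovich duality \cite[Chapter 5]{Vi} therefore takes the form
$$\min_\pi\int\mathsf d\,d\pi=\sup\Big\{\int f\,d(\mu_1-\mu_0):\ f(y)-f(x)\le\mathsf d(x,y)\text{ for all }x,y\in\Omega\Big\},$$
where $\pi$ runs over couplings of $\mu_0$ and $\mu_1$. By Lemma \ref{formlemma}(i), the constraint on $f$ means that $\|z+df\|_\infty\le1$. As $z$ maximizes $\cI$, the supremum is zero. Hence some coupling is supported in
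$$\cC:=\{(x,y)\in A\times B:\ \mathsf d(x,y)=0\}.$$
If $(x,y)\in\cC$ then a calibrated curve joins $x$ to $y$, and by Lemma \ref{geodesiclemma} it is $\gamma_{xy}$. If two such geodesics $\gamma_{xy},\gamma_{x'y'}$ meet at $p$, then the concatenation of $\gamma_{xp}$ and $\gamma_{py'}$ is calibrated. So $(x,y')\in\cC$, and by Lemma \ref{geodesiclemma} this concatenation is $\gamma_{xy'}$.
\end{proof}

\section{Brunn-Minkowski for sprays}\label{BMsec}

In this section $A,B$ are compact sets of positive measure, and $\mu_0,\mu_1$ are the normalized restrictions of $\mu$ to $A$ and $B$.

\subsection{Surfaces}

\begin{proof}[Proof of Theorem \ref{distthm}]
Let $\cD$ be the square of the minimum in the statement, and let $\cC$ be as in Theorem \ref{noncrossthm}. We first select a coupling which is monotone along each geodesic, by a secondary variational problem as in \cite{AP}.

Let $\pi$ be an optimal coupling for the cost which equals $\Len(\gamma_{xy})^2$ on $\cC$ and $+\infty$ elsewhere. An optimal coupling of finite cost, for a lower semicontinuous cost with values in $[0,\infty]$, is concentrated on a cyclically monotone Borel set \cite[Theorem 3.2]{AP}. Call this set $\Sigma\subseteq\cC$. Suppose that $(x,y),(x',y')\in\Sigma$ give intersecting arcs, possibly degenerate, of one maximal geodesic. Then $(x,y'),(x',y)\in\cC$. Identifying points with their arclength coordinates, we get $(y-x)^2+(y'-x')^2\le(y'-x)^2+(y-x')^2$, that is,
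\begin{equation}\label{monotone}
(x-x')(y-y')\ge0.
\end{equation}
This inequality depends only on the order of the points, so it holds in the affine parameter as well.

It follows that $m$ is injective on $\Sigma$. Indeed, two arcs with the same value of $m$ lie on one maximal geodesic, by Theorem \ref{noncrossthm}. In its affine parameter we have $(1-\lambda)(x-x')+\lambda(y-y')=0$, and \eqref{monotone} gives $x=x'$ and $y=y'$.

\begin{lemma}\label{locallemma}
Let $T\subseteq\Sigma$ be compact. If $T$ lies in the diagonal, or in a sufficiently small neighborhood of a given point $(x_0,y_0)$ with $x_0\ne y_0$, then $\mu(m(T))\ge\cD\,\pi(T)$.
\end{lemma}

Up to a $\pi$-null set, $\Sigma$ is a countable disjoint union of sets $T$ as in the lemma. Their images under $m$ are disjoint, so summing gives $\mu(m(A\times B))\ge\cD$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{locallemma}]
If $T$ is nonempty and lies in the diagonal, then $\cD\le\max\{\mu(A),\mu(B)\}$ and $\pi(T)\le\mu(m(T))/\max\{\mu(A),\mu(B)\}$, which settles this case.

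In the second case, let $\tau(a)$ parametrize a short segment through $m(x_0,y_0)$, transversal to $\gamma_{x_0y_0}$. Choose a product neighborhood of $(x_0,y_0)$ so small that each of the corresponding geodesics meets the segment exactly once, transversally, at a point $\tau(a)$ of its interior. Geodesics from $T$ with different values of $a$ have disjoint interiors. Indeed, otherwise their union would be a geodesic arc with endpoints in the same product neighborhood, and it would meet the segment twice. Geodesics from $T$ with the same value of $a$ have the same unit tangent $e(a)$ at $\tau(a)$.

The function $e$ is Lipschitz. To see this, write the geodesics near the segment as graphs over a fixed interval $[-\delta,\delta]$, with the segment lying over $0$. They solve a smooth second-order equation, so the difference $f$ of two of them satisfies $|f''|\le C(|f|+|f'|)$. Hence
$$f(s)=f(0)+sf'(0)+O\big(s^2(|f(0)|+|f'(0)|)\big).$$
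Since $f$ has no zeros, $|f'(0)|\le C'|f(0)|$, as required.

Extend $e$ to a Lipschitz function on the whole segment, with values near the direction of $\gamma_{x_0y_0}$, and define the Lipschitz map $F(a,s):=\gamma_{e(a)}(s)$. We identify $T$ with a compact set of triples $(a,s_0,s_1)$, where $s_0<0<s_1$ and
$$x=F(a,s_0),\qquad y=F(a,s_1),\qquad m(x,y)=F(a,s),\quad s:=(1-\lambda)s_0+\lambda s_1.$$
Let $T_a$ be the fiber of $T$ over $a$. Whenever $e$ is differentiable at $a$, the field $\partial_aF(a,\cdot)$ is a Jacobi field. Put $j:=\omega(\partial_sF,\partial_aF)$, and orient the segment so that $j(a,0)>0$.

\medskip
We claim that, for almost every $a$ with $T_a\ne\varnothing$, we have $j(a,\cdot)\ge0$ on $[s^-(a),s^+(a)]$, where $s^-(a)=\min_{T_a}s_0$ and $s^+(a)=\max_{T_a}s_1$. The graph of $(s^-,s^+)$ has at most countably many isolated points. So we may assume that there are $a_i\to a$, $a_i\ne a$, with $s^\pm(a_i)\to s^\pm(a)$. Suppose that $j(a,s_*)<0$ for some $s^-(a)<s_*<s^+(a)$. Uniformly in $s$,
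$$F(a_i,s)=F(a,s)+(a_i-a)\partial_aF(a,s)+o(a_i-a).$$
Thus, for large $i$, the signed distance from $F(a_i,s)$ to the curve $F(a,\cdot)$ changes sign between $s=0$ and $s=s_*$. This produces a common interior point of a geodesic from $T_{a_i}$ and a geodesic from $T_a$, which is impossible. The claim is proved.

\medskip
For every Borel set $O$ in the $(a,s)$-plane, the area formula gives
$$\pi\big(T\cap\{(a,s_0)\in O\}\big)\le\mu_0(F(O))\le\frac1{\mu(A)}\int_O|j|\,da\,ds,$$
and likewise for $s_1$ and $B$. We may therefore disintegrate $\pi|_T=\int\pi_a\,da$, where $\pi_a$ is a finite measure on $T_a$. For almost every $a$, the images of $\pi_a$ under $s_0$ and $s_1$ have densities at most $|j(a,\cdot)|/\mu(A)$ and $|j(a,\cdot)|/\mu(B)$ respectively.

Fix such an $a$, for which the claim also holds. By \eqref{monotone}, $s_0$ and $s_1$ are nondecreasing Lipschitz functions of $s$ on the compact set $s(T_a)$, and $(1-\lambda)s_0'+\lambda s_1'=1$ almost everywhere on it. By the one-dimensional area formula, the image of $\pi_a$ under $s$ has a density $\rho$ with
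$$\rho\le\frac{j_0s_0'}{\mu(A)},\qquad\rho\le\frac{j_1s_1'}{\mu(B)},\qquad\text{where }j_i:=j(a,s_i)\ge0.$$
By \eqref{jidentity} and the Cauchy-Schwarz inequality,
$$j(a,s)=\Big(\frac{D_0j_0}{1-\lambda}+\frac{D_1j_1}{\lambda}\Big)\big((1-\lambda)s_0'+\lambda s_1'\big)\ge\Big(\sqrt{D_0j_0s_0'}+\sqrt{D_1j_1s_1'}\Big)^2\ge\cD\rho.$$
Since $m$ is injective on $T$, the map $F$ is injective on $\{(a,s):s\in s(T_a)\}$. Integrating over this set gives $\mu(m(T))\ge\cD\,\pi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $\Ric_N\ge0$, apply Theorem \ref{distthm}, then Proposition \ref{surfaceprop} with $a=\mu(A)$ and $b=\mu(B)$, and then Lemma \ref{approxlemma}. The converse is Proposition \ref{converseprop}.
\end{proof}

\subsection{Arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{localthm}]
It remains to prove the second part. Take coordinates centered at the given point, and let $U$ be the ball of a small radius $r$. The constants below do not depend on $r$ or $\lambda$. By reversing the spray we may assume that $\lambda\ge1/2$. By Lemma \ref{approxlemma} it suffices to treat compact sets $A,B\subseteq U$ of positive measure.

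Write $v=y-x$. Near the origin, $\Ric_N$ is bounded below by a positive multiple of the squared norm. So \eqref{Dexp} for $N=n$, and \eqref{Deltaexp} for $N>n$, show that \eqref{IBM} holds with room to spare: there is $\delta>0$ such that, for all $x,y\in U$ and $a,b\ge0$,
\begin{equation}\label{gain}
\big((1-\delta|v|^2)D_0a\big)^{1/n}+(D_1b)^{1/n}\ge\big((1-\lambda)a^{1/N}+\lambda b^{1/N}\big)^{N/n}.
\end{equation}
Here we used $\lambda\ge1/2$: the extra factor changes $\Delta$ by $O(\delta(1-\lambda)|v|^2)=O(\delta\lambda(1-\lambda)|v|^2)$.

\medskip
Let $g(v):=G(0,v)$, and consider the cost
$$\mathsf c(x,y):=\tfrac12|y-x|^2-\tfrac12\langle x+y,\,g(y-x)\rangle.$$
It is $C^{1,1}$, it is smooth off the diagonal, and the second derivatives of its last term are $O(r)$ on $U\times U$. For $x\ne y$, the matrix $W_{ij}:=-\partial_{x^i}\partial_{y^j}\mathsf c$ equals
$$W=I-\tfrac12\sum_l(x^l+y^l)\nabla^2g^l(v)+\tfrac12(g_v-g_v^T).$$
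Put $P:=\lambda(1-\lambda)L_0^{-T}WL_1^{-1}$. By \eqref{Lexp},
$$P=W+\lambda g_v^T-(1-\lambda)g_v+O(r|v|).$$
The skew-symmetric parts of the first three terms cancel. Hence the symmetric and skew-symmetric parts of $P$ satisfy
\begin{equation}\label{skew}
P_s=I+O(r),\qquad P_a=O(r|v|).
\end{equation}

Let $\pi$ be a $\mathsf c$-optimal coupling of $\mu_0$ and $\mu_1$. If $(x,y)$ and $(x',y')$ lie in its support, cyclical monotonicity gives $\langle x-x',y-y'\rangle\ge-Cr|x-x'||y-y'|$. By \eqref{Lexp} we have $L_0=(1-\lambda)(I+O(r))$ and $L_1=\lambda(I+O(r))$. So for small $r$,
$$|m(x,y)-m(x',y')|\ge\tfrac12\big((1-\lambda)|x-x'|+\lambda|y-y'|\big).$$
Thus $m$ maps the support of $\pi$ bijectively onto a compact set $Z$, with a Lipschitz inverse $(X,Y)$. Let $\cJ_0,\cJ_1$ be the absolute values of the Jacobians of $X,Y$ with respect to $\omega$. For a Borel set $O\subseteq Z$ we have $m_\#\pi(O)\le\mu_0(X(O))$ and $m_\#\pi(O)\le\mu_1(Y(O))$. By the area formula, $m_\#\pi$ has a density $\rho$ with respect to $\mu$, and
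\begin{equation}\label{density}
\rho\le\cJ_0/\mu(A),\qquad\rho\le\cJ_1/\mu(B).
\end{equation}
We claim that, $m_\#\pi$-almost everywhere,
\begin{equation}\label{pointwise}
\big((1-\delta|v|^2)D_0\cJ_0\big)^{1/n}+(D_1\cJ_1)^{1/n}\le1,
\end{equation}
where $v,D_0,D_1$ are evaluated at $(X,Y)$. Together, \eqref{gain}, \eqref{density} and \eqref{pointwise} give
$$\rho\le\big((1-\lambda)\mu(A)^{1/N}+\lambda\mu(B)^{1/N}\big)^{-N}.$$
Integrating over $Z\subseteq m(A\times B)$ then proves \eqref{BM}.

\medskip
On the set $\{X=Y\}$ both maps are the identity, so $\cJ_0=\cJ_1=1$ almost everywhere there and \eqref{pointwise} is an equality. To treat the rest of $Z$, let $u$ be a Kantorovich potential \cite[Theorem 5.10]{Vi}. It is semiconcave on $U$, and for $(x,y)$ in the support of $\pi$ the function $\mathsf c(\cdot,y)-u$ attains its minimum at $x$. In particular, $\nabla_x\mathsf c(x,y)$ is a supergradient of $u$ at $x$.

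By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, the superdifferential of $u$ is differentiable almost everywhere, with a symmetric derivative $\nabla^2u$. This applies at $X(q)$ for $m_\#\pi$-almost every $q$, since $X_\#m_\#\pi=\mu_0$. We may also assume that $q$ is a density point of $Z$ at which $X$ and $Y$ are differentiable. Differentiating $\nabla_x\mathsf c(X,Y)$ and $m(X,Y)$ at $q$ gives
$$W\,dY=H\,dX,\qquad L_0\,dX+L_1\,dY=I,$$
where $H:=\nabla_x^2\mathsf c-\nabla^2u$ is symmetric and positive semidefinite.

Put $\xi=L_0\,dX$, $\zeta=L_1\,dY$ and $\tilde H=\lambda(1-\lambda)L_0^{-T}HL_0^{-1}\ge0$. Then $\zeta=P^{-1}\tilde H\xi$ and $(I+P^{-1}\tilde H)\xi=I$. Adding a skew-symmetric matrix to a positive definite one does not decrease the determinant. So by Minkowski's determinant inequality,
$$\det(P+\tilde H)^{1/n}\ge\det(P_s+\tilde H)^{1/n}\ge(\det P_s)^{1/n}+(\det\tilde H)^{1/n}.$$
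Multiplying by $(\det\xi/\det P)^{1/n}$, we obtain
$$1\ge\Big(\frac{\det P_s}{\det P}\det\xi\Big)^{1/n}+(\det\zeta)^{1/n}.$$
Here $\det\xi=D_0\cJ_0$ and $\det\zeta=D_1\cJ_1$. Since $P_s^{-1/2}P_aP_s^{-1/2}$ is skew-symmetric, \eqref{skew} gives $\det P/\det P_s=1+O(r^2|v|^2)$. This proves \eqref{pointwise} once $r$ is small enough.
\end{proof}

\section{Examples}\label{examplesec}

The three examples below prove the three parts of Theorem \ref{counterthm}. In each of them $\mu$ is the Lebesgue measure and $\tr G_v=0$. So by \eqref{curvdef}, $S=0$ and
$$\Ric_N=\Ric=2\tr G_x-\tr G_v^2\qquad\text{for all }N\ge n.$$
By Proposition \ref{converseprop} with $a=0$, inequality \eqref{BM} implies that $D_1\ge\lambda^N$.

We shall also use Whitehead's observation \cite{Wh} that if $G,G_x,G_v$ are sufficiently small for $|x|\le6$ and $|v|=1$, then the restriction of the spray to the open unit ball is simple and proper. Indeed, $|x|^2$ is then convex along geodesics. A geodesic with initial speed $3$ leaves the unit ball by time $1$, and on $\{|v|\le3\}$ the exponential maps are $C^1$-close to $v\mapsto x\pm v$. By rescaling, every spray is simple and proper on small coordinate balls.

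\begin{example}[A Ricci-flat spray]\label{flatex}
On $\RR^n=\RR\times\mathbb C\times\RR^{n-3}$, with coordinates $(t,w,y)$, consider the spray
$$\ddot t=0,\qquad\ddot w=2i\,\dot t^2w,\qquad\ddot y=0.$$
The matrix $G_v$ is nilpotent, and multiplication by $i$ has real trace zero, so $\Ric\equiv0$. Let $q=1+i$. A geodesic with $\dot t=\tau$ satisfies
$$w(s)=\cosh(q\tau s)\,w(0)+\frac{\sinh(q\tau s)}{q\tau}\,\dot w(0).$$
Since $\sinh(q\tau)/(q\tau)\ne0$ for real $\tau$, the spray is simple. It is proper because $t$ and $y$ are affine along geodesics, while $(|w|^2)''=2|\dot w|^2\ge0$.

For $\lambda=1/2$ the matrix $L_1$ is block triangular, and
\begin{equation}\label{D1example}
D_1=\frac{2^{-n}}{|\cosh(q\tau/2)|^2}=\frac{2^{1-n}}{\cosh\tau+\cos\tau}.
\end{equation}
This tends to $0$ as $\tau\to\infty$, so \eqref{BM} fails for every $N$. It is less than $2^{-n}$ for every $\tau\ne0$, so $(\mathrm{BM}_n)$ fails in every nonempty open set.
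\end{example}

\begin{example}[A magnetic field which is not closed]
Let $\mathbf b(x)=(\alpha x^1,\alpha x^2,\beta)$, where $\alpha>0$ and $\beta\ge0$ are small. Let $\mathrm Y$ be the skew-symmetric $n\times n$ matrix which acts as $\mathbf b\times{}$ on the first three coordinates and as zero on the others. The spray
$$\ddot\gamma=|\dot\gamma|\,\mathrm Y\dot\gamma$$
is metric, and on the unit ball it is simple and proper. We have $G_v=-\frac12(|v|\mathrm Y+\mathrm Yvv^T/|v|)$, which is traceless, and $\tr G_x=0$ since $\operatorname{curl}\mathbf b=0$. Therefore
$$\Ric=-\tr G_v^2=\tfrac12\big(|\mathbf b|^2|v|^2+|\mathrm Yv|^2\big)\ge\tfrac12\beta^2|v|^2.$$

Take first $\beta=0$. Along the $x^3$-axis, traversed with unit speed, the Jacobi equation is $\ddot w=-i\alpha w$ for $w=J^1+iJ^2$, and $\ddot J^l=0$ for $l\ge3$. So for the geodesic from $0$ to $e_3/2$ and $\lambda=1/2$, the Jacobian $D_1$ is given by \eqref{D1example} with $\tau=\frac12\sqrt{\alpha/2}$. It is less than $2^{-n}$, and by continuity this persists for small $\beta>0$. For such $\beta$ we have $\Ric_n>0$, and yet $(\mathrm{BM}_n)$ fails.

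Note that $\operatorname{div}\mathbf b\ne0$, so the two-form associated with $\mathrm Y$ is not closed. This is why the example does not contradict \cite{A3}.
\end{example}

\begin{example}[The infinitesimal inequality is not sufficient]
Let $n\ge4$, and use coordinates $(t,w,y)\in\RR\times\RR^3\times\RR^{n-4}$. Write $\tau=\dot t$ and $u=\dot w$, and consider the reversible spray
$$\ddot t=0,\qquad\ddot y=0,\qquad\ddot w=f:=\tau\,w\times u+\tfrac1{20}\tau^2|w|^2w-|u|^2w+\tfrac12\langle w,u\rangle u$$
on a small ball around the origin, where it is simple and proper. Along geodesics,
$$\tfrac12(|w|^2)''=(1-|w|^2)|u|^2+\tfrac1{20}\tau^2|w|^4+\tfrac12\langle w,u\rangle^2.$$
This is nonnegative, and it is positive when $\tau\ne0$ and $w\ne0$. For small $\eps>0$ let
$$A_\pm:=\{|t\mp2\eps|\le\eps,\ |w|\le\eps,\ |y|\le\eps\}.$$
Then $\cM_\Gamma(A_-,A_+;1/2)$ is a compact subset of $\{|t|\le\eps,\ |w|<\eps,\ |y|\le\eps\}$. Its measure is therefore less than $\mu(A_-)=\mu(A_+)$, and \eqref{BM} fails for every $N$.

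It remains to bound $D_0$ and $D_1$. A direct computation gives
$$\tr f_u=0,\qquad\tr f_w=\tfrac14\tau^2|w|^2-\tfrac52|u|^2,\qquad\tr f_u^2=-2\tau^2|w|^2+O(|w|^2|u|^2).$$
Hence $S=0$ and
$$\Ric=-\tr f_w-\tfrac14\tr f_u^2=\tfrac14\tau^2|w|^2+\tfrac52|u|^2+O(|w|^2|u|^2).$$
Both $G_v$ and $R$ take values in the space $\RR^3$ of $w$-directions. The restriction of $R$ to this space is
$$R_w=-f_w+\tfrac12\Gamma(f_u)-\tfrac14f_u^2=O(|\tau||u|+\tau^2|w|^2+|u|^2).$$
So near the origin, $|R_w|^2\le C|v|^2\Ric$, where $v$ is the full velocity.

Along $\gamma_{xy}$, let $\tilde R$ be the matrix of $R_w$ in a parallel frame of $\RR^3$ which is initially the standard one. Let $Y$ solve $\ddot Y+\tilde RY=0$ with $Y(0)=0$ and $\dot Y(0)=I$. Then $D_1=\lambda^{n-3}\det Y(\lambda)/\det Y(1)$. The matrix $Q:=\dot YY^{-1}-I/s$ satisfies
$$s^2Q(s)=-\int_0^s\sigma^2(\tilde R+Q^2)\,d\sigma,$$
and $|Q|\le1/2$ on $(0,1]$ if the ball is small. Thus $|sQ(s)|\le\int_0^s(|\sigma\tilde R|+\frac12|\sigma Q|)d\sigma$, which implies $\|\sigma Q\|_{L^2(0,s)}\le2\|\sigma\tilde R\|_{L^2(0,s)}$. Consequently, if the ball is small enough,
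$$s^2\tr Q(s)\le-\int_0^s\sigma^2\big(\Ric-C'|\tilde R|^2\big)\,d\sigma\le0.$$
So $\det Y(s)/s^3$ is nonincreasing, and $D_1\ge\lambda^n$. By reversibility, also $D_0\ge(1-\lambda)^n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{APB} \'Alvarez Paiva, J.~C., Berck, G., \emph{Finsler surfaces with prescribed geodesics}. arXiv:1002.0243.

\bibitem{AP} Ambrosio, L., Pratelli, A., \emph{Existence and stability results in the $L^1$ theory of optimal transportation}. In: Optimal Transportation and Applications, Lecture Notes in Math. 1813, Springer, 2003.

\bibitem{A1} Assouline, R., \emph{Brunn-Minkowski inequalities for sprays on surfaces}. arXiv:2211.04585.

\bibitem{A2} Assouline, R., \emph{Curvature-dimension for autonomous Lagrangians}. arXiv:2409.08001.

\bibitem{A3} Assouline, R., \emph{Magnetic Brunn-Minkowski inequalities}. arXiv:2606.08626.

\bibitem{AK} Assouline, R., Klartag, B., \emph{Horocyclic Brunn-Minkowski inequality}. arXiv:2208.09826.

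\bibitem{AM} Assouline, R., Manini, D., \emph{$L^1$ localization for extended-real-valued Lagrangians and the electromagnetic Monge problem}. arXiv:2611.37769.

\bibitem{CMS} Cordero-Erausquin, D., McCann, R.~J., Schmuckenschl\"ager, M., \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}. Invent. Math. 146 (2001), 219--257.

\bibitem{Gl} Glicksberg, I.~L., \emph{A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}. Proc. Amer. Math. Soc. 3 (1952), 170--174.

\bibitem{Kl} Klartag, B., \emph{Needle decompositions in Riemannian geometry}. Mem. Amer. Math. Soc. 249 (2017).

\bibitem{KM} Kruglikov, B.~S., Matveev, V.~S., \emph{Almost every path structure is not variational}. arXiv:2203.15029.

\bibitem{Ma} Machado, S., \emph{Minimal doubling for small subsets in compact Lie groups}. arXiv:2401.14062.

\bibitem{MPR} Magnabosco, M., Portinale, L., Rossi, T., \emph{The Brunn-Minkowski inequality implies the CD condition in weighted Riemannian manifolds}. Nonlinear Anal. 242 (2024).

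\bibitem{Oh} Ohta, S., \emph{Finsler interpolation inequalities}. Calc. Var. Partial Differential Equations 36 (2009), 211--249.

\bibitem{Sh} Shen, Z., \emph{Differential Geometry of Spray and Finsler Spaces}. Kluwer, 2001.

\bibitem{St} Sturm, K.-T., \emph{On the geometry of metric measure spaces. II}. Acta Math. 196 (2006), 133--177.

\bibitem{Vi} Villani, C., \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Wh} Whitehead, J.~H.~C., \emph{Convex regions in the geometry of paths}. Quart. J. Math. 3 (1932), 33--42.

\end{thebibliography}

\end{document}
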